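\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}

\title{Orbit transfer and list colorings of unlabeled graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$ with a list assignment $L$, let $P^u(G,L)$ be the number of proper $L$-colorings counted up to automorphisms of $G$, and let $P^u(G,k)$ be this number when every list is $\{1,\ldots,k\}$.
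Kaul and Mudrock asked which graphs satisfy $P^u(G,L)\ge P^u(G,k)$ for all assignments of $k$-element lists once $k$ is large.
We show that every graph does, and that $k\ge200\Delta$ suffices, where $\Delta$ is the maximum degree.
For connected graphs, the ratio of the two counts is at least exponential in the total disagreement between adjacent lists, so only constant assignments attain the minimum.
Using the convex potential of Lei, Wang and Zhao, we also prove that for any finite group action the orbits of ordinary colorings inject into the orbits of list colorings without enlarging stabilizers.
This extends the main inequality to arbitrary groups permuting the components.
For chordal graphs it gives the inequality for every $k$, and shows that the distinguishing chromatic number equals its list version.
\end{abstract}

\section{Introduction}\label{sec:intro}
Throughout, graphs are finite and simple, groups are finite, and $[k]=\{1,\ldots,k\}$.
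A \emph{$k$-assignment} $L$ gives each point a list of $k$ colors.
A group $\Gamma$ acting on $X$ acts on colorings of $X$ by $(g\cdot c)(x)=c(g^{-1}x)$.
We write $\Gamma_c$ for the stabilizer of $c$ and call colorings in one orbit \emph{equivalent}.
Lists are never assumed to be invariant.
For a graph $G$, let $P(G,L)$ be the number of proper $L$-colorings, and for $\Gamma\le\Aut(G)$ let $P_\Gamma(G,L)$ be the number of equivalence classes among them.
We write $k$ in place of $L$ when all lists are $[k]$, and put
\[
 P^u=P_{\Aut(G)},\qquad P^u_\ell(G,k)=\min\{P^u(G,L):L\text{ is a $k$-assignment}\}.
\]
Thus $P^u(G,k)$ is Hanlon's chromatic polynomial of an unlabeled graph~\cite{Hanlon}, and $P^u_\ell(G,k)\le P^u(G,k)$.

Let $\cT$ be an invariant set of colorings, called \emph{templates}, and let $\cL$ be any set of colorings.
A \emph{transfer} from $\cT$ to $\cL$ selects one template $t$ from each orbit in $\cT$ and assigns to it some $c_t\in\cL$, so that the colorings $c_t$ are pairwise inequivalent and $\Gamma_{c_t}\le\Gamma_t$.
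Our starting point is that transfers always exist when there are no edges.

\begin{theorem}[Orbit transfer]\label{thm:transfer}
Let $\Gamma$ act on a finite set $X$, and let $L$ assign nonempty finite lists whose sizes $k_x=|L(x)|$ are constant on each orbit.
Then there is a transfer from $\prod_x[k_x]$ to $\prod_xL(x)$.
\end{theorem}

Lei, Wang and Zhao~\cite[Theorem~1.1]{LWZ} obtained the stabilizer inclusion for one template by maximizing a convex potential over its orbit.
We use their potential, and observe that it also keeps different orbits apart.
For $\Gamma=\Sym(X)$, the resulting count of multisets is the main theorem of Kaul, Mudrock and Straub~\cite{KMS}.

Answering a question of Kostochka and Sidorenko~\cite{KS}, Donner~\cite{Donner} proved that $P(G,L)\ge P(G,k)$ for all $k$-assignments when $k$ is large.
Explicit thresholds were given in~\cite{Thomassen,WQY,DZ}, and Zhang and Dong~\cite{ZD} recently found one that is linear in the maximum degree.
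Kaul and Mudrock~\cite{KM} asked for which graphs the unlabeled analog holds, that is, $P^u_\ell(G,k)=P^u(G,k)$ for all large $k$.
They proved it for connected graphs in which no two vertices have the same neighborhood.
In~\cite{KMS} it is proved for edgeless graphs and reduced to connected graphs, and the general question is recorded as open~\cite[Question~1.3]{KMS}.

Call $\Gamma\le\Aut(G)$ \emph{saturated} if it contains every automorphism that moves vertices of only one component.
Examples are $\Aut(G)$ itself and every permutation group on an edgeless graph.

\begin{theorem}[Unlabeled list colorings]\label{thm:main}
Let $G$ have maximum degree $\Delta$, let $\Gamma\le\Aut(G)$ be saturated, and let $k\ge\max\{1,200\Delta\}$.
Then $P_\Gamma(G,L)\ge P_\Gamma(G,k)$ for every $k$-assignment $L$.
In particular,
\[
 P^u_\ell(G,k)=P^u(G,k).
\]
\end{theorem}

Theorem~\ref{thm:main} answers the question of Kaul and Mudrock: all graphs have the property.
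The threshold is independent of the orders of $G$ and $\Gamma$, and it has the same order as the labeled threshold in~\cite{ZD}.
It has to grow with $\Delta$, because bipartite graphs have unbounded choice number.

For connected graphs we prove more.
Given a $k$-assignment $L$, put
\[
 d_L(uv)=|L(u)\setminus L(v)|,\qquad d(L)=\sum_{e\in E(G)}d_L(e).
\]

\begin{theorem}[Connected graphs]\label{thm:connected}
Let $G$ be connected with maximum degree $\Delta\ge1$, and let $k\ge200\Delta$.
Every $k$-assignment $L$ satisfies
\[
 P^u(G,L)\ge P^u(G,k)\exp\Bigl(\frac{d(L)}{5k^2}\Bigr).
\]
Consequently, $P^u(G,L)=P^u(G,k)$ only when all lists are equal.
\end{theorem}

Unequal lists reduce the number of colorings fixed by an automorphism, so Burnside's lemma cannot be applied term by term.
We separate three kinds of symmetry.
Permutations of components are handled exactly by Theorem~\ref{thm:transfer} (Section~\ref{sec:transfer}).
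Permutations of twins are handled by a multiset inequality from~\cite{KMS}, which we turn into a Burnside inequality for lists (Section~\ref{sec:twins}).
All remaining automorphisms together cost less than is gained on the edges (Section~\ref{sec:connected}).

Our last result needs no lower bound on $k$.
It is the unlabeled counterpart of the equality for chordal graphs in~\cite{KS}.

\begin{theorem}[Chordal graphs]\label{thm:chordal}
Let $G$ be chordal and let $\Gamma\le\Aut(G)$ be saturated.
For every $k\ge1$ and every $k$-assignment $L$, there is a transfer from the proper $k$-colorings of $G$ to its proper $L$-colorings.
In particular, $P^u_\ell(G,k)=P^u(G,k)$ for all $k$.
\end{theorem}

\section{Orbit transfer}\label{sec:transfer}
In the setting of Theorem~\ref{thm:transfer}, identify the colors with distinct real numbers and write $L(x)=\{\lambda_{x,1}<\cdots<\lambda_{x,k_x}\}$.
Following~\cite{LWZ}, associate with $t\in\prod_x[k_x]$ the coloring and the potential
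\[
 c_t(x)=\lambda_{x,t(x)},\qquad
 \Phi(t)=\sum_{x\in X}\ \sum_{j\le t(x)}\lambda_{x,j}.
\]
The standard inner product on $\mathbb R^X$ is $\Gamma$-invariant.

\begin{lemma}[Convexity of the potential, \cite{LWZ}]\label{lem:convex}
Any two templates satisfy
\[
 \Phi(t')-\Phi(t)\ge\langle t'-t,c_t\rangle,
\]
with strict inequality if $t'(x)>t(x)$ for some $x$.
\end{lemma}
\begin{proof}
Raising $t(x)$ by $m>0$ adds $m$ terms, each larger than $c_t(x)$.
Lowering it by $m$ removes $m$ terms, each at most $c_t(x)$.
Sum over $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
The set of templates is invariant because $k_x$ is constant on orbits.
From each orbit select a template maximizing $\Phi$.
Let $t,t'$ be selected templates, possibly equal, and suppose that $g\cdot c_t=c_{t'}$.
Maximality gives $\Phi(g\cdot t)\le\Phi(t)$ and $\Phi(g^{-1}\cdot t')\le\Phi(t')$.
By Lemma~\ref{lem:convex},
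\begin{align*}
 0&\ge\bigl(\Phi(g\cdot t)-\Phi(t')\bigr)+\bigl(\Phi(g^{-1}\cdot t')-\Phi(t)\bigr)\\
  &\ge\langle g\cdot t-t',c_{t'}\rangle+\langle g^{-1}\cdot t'-t,c_t\rangle
   =\langle g\cdot t-t',\,c_{t'}-g\cdot c_t\rangle=0.
\end{align*}
If $g\cdot t$ exceeds $t'$ at some point, the first use of the lemma is strict.
If $t'$ exceeds $g\cdot t$ at some point, the second is strict.
Hence $g\cdot t=t'$.
Since only one template was selected from each orbit, $t=t'$ and $g\in\Gamma_t$.
This proves both properties of a transfer.
\end{proof}

We apply the theorem with whole blocks in the role of points.
Let $\Gamma$ act on a finite set $V$ and permute the blocks of a partition $\cB$.
Call the action \emph{local} if, whenever $gB=B$ for a block $B$, some element of $\Gamma$ agrees with $g$ on $B$ and fixes $V\setminus B$ pointwise.
Let $A_B$ be the group induced on $B$ by its setwise stabilizer.

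\begin{lemma}[Block transfer]\label{lem:block}
Suppose that the action is local.
For each block $B$ let $\cT_B,\cL_B$ be finite sets of colorings of $B$, where $g\cdot\cT_B=\cT_{gB}$ for all $g\in\Gamma$.
Assume that $\cL_B$ meets at least as many $A_B$-orbits as $\cT_B$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $\prod_B\cL_B$ meets at least as many $\Gamma$-orbits as $\prod_B\cT_B$.
\item If all members of all $\cL_B$ are injective, there is a transfer from $\prod_B\cT_B$ to $\prod_B\cL_B$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that no $\cT_B$ is empty.
The \emph{type} of a colored block is its $\Gamma$-orbit, so the types on a given block $B$ correspond to $A_B$-orbits.
For a coloring $c$ of $V$, let $\hat c(B)$ be the type of $(B,c|_B)$.
Then $\widehat{g\cdot c}=g\cdot\hat c$.
By locality, colorings with the same type function are equivalent.
Thus $c$ and $c'$ are equivalent exactly when $\hat c$ and $\hat c'$ are.

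The types occurring in $\cT_B$ depend only on the orbit of $B$.
Number them $1,\ldots,k_B$, using one numbering for each orbit of blocks.
The type functions of templates then form $\prod_B[k_B]$.
Give $B$ a list of $k_B$ types occurring in $\cL_B$, and apply Theorem~\ref{thm:transfer} to the action on $\cB$.
For each selected $\tau\in\prod_B[k_B]$, lift the resulting coloring of $\cB$ to some $c\in\prod_B\cL_B$.
These lifts are pairwise inequivalent, which proves (i).

For (ii), note that $\Gamma_c\le\Gamma_{\hat c}\le\Gamma_\tau$.
In each $\Gamma_c$-orbit of blocks choose one block $B$ and a member of $\cT_B$ of type $\tau(B)$.
Copy this member to the rest of the orbit using $\Gamma_c$.
This is well defined: since $c|_B$ is injective, an element of $\Gamma_c$ preserving $B$ fixes it pointwise.
The resulting template $t$ satisfies $\hat t=\tau$ and $\Gamma_c\le\Gamma_t$.
\end{proof}

\section{Twin classes and a Burnside inequality}\label{sec:twins}
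After the neighbors of a set of twins are colored, the remaining lists can have different sizes, so Theorem~\ref{thm:transfer} does not apply to them.
For the symmetric group there is a substitute.
Its inductive step~\eqref{eq:shadow} is the shadow inequality of~\cite[Appendix~A]{KMS}; we include a proof.

\begin{lemma}[Multisets from unequal lists]\label{lem:multiset}
Let $A_1,\ldots,A_s$ be nonempty finite sets.
The number of multisets obtained by choosing one element from each $A_j$ is at least
\[
 \frac1{s!}\prod_{j=1}^s(|A_j|+j-1)
 =\frac1{s!}\sum_{\sigma\in\Sym([s])}\ \prod_{C\text{ cycle of }\sigma}|A_{\min C}|.
\]
\end{lemma}
\begin{proof}
Let $\cA_j$ be the family of multisets obtained from $A_1,\ldots,A_j$, and put $q=|A_j|$.
For a multiset $\mu$, write $\mu(b)$ for the multiplicity of $b$ and $w(\mu)=\sum_{b\in A_j}\mu(b)$.
Each $\mu\in\cA_j$ satisfies $\sum_{b\in A_j}\mu(b)/w(\mu)=1$.
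Sum over $\mu$, and keep only the pairs $(\mu,b)$ for which $\mu=\alpha+b$ with $\alpha\in\cA_{j-1}$.
This gives
\begin{equation}\label{eq:shadow}
 |\cA_j|\ge\sum_{\alpha\in\cA_{j-1}}\sum_{b\in A_j}\frac{\alpha(b)+1}{w(\alpha)+1}
 =\sum_{\alpha\in\cA_{j-1}}\frac{w(\alpha)+q}{w(\alpha)+1}
 \ge\frac{q+j-1}{j}\,|\cA_{j-1}|,
\end{equation}
since $w(\alpha)\le j-1$ and $q\ge1$.
The product bound follows.
For the identity, build $\sigma$ by inserting $1,\ldots,s$ in turn.
The element $j$ either starts a cycle, with weight $|A_j|$, or follows one of $j-1$ earlier elements without changing any minimum.
\end{proof}

For the rest of this section, $G$ is connected with maximum degree $\Delta\ge1$, its vertex set $V$ is linearly ordered, and $\Gamma=\Aut(G)$.
Vertices with the same open neighborhood are \emph{twins}.
Each twin class is an independent set of size at most $\Delta$, and two classes are joined by all possible edges or by none.

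An automorphism $g$ is \emph{admissible} if all its cycles, regarded as vertex sets, are independent.
In that case $G/g$ is the graph whose vertices are the cycles of $g$, fixed points included, two being adjacent if $G$ has an edge between them.
Every cycle adjacent to $C$ contains a neighbor of $\min C$, so $G/g$ has maximum degree at most $\Delta$.
Burnside's lemma gives
\begin{equation}\label{eq:burnside}
 |\Gamma|\,P^u(G,k)=\sum_{g\text{ admissible}}P(G/g,k).
\end{equation}
Given $L$, define lists on $G/g$ by
\[
 L_g(C)=\begin{cases}
 L(\min C),&\text{if $C$ lies in one twin class},\\
 \bigcap_{v\in C}L(v),&\text{otherwise}.
 \end{cases}
\]
The point of the next inequality is that cycles of twins keep lists of full size.

\begin{proposition}[A Burnside inequality for lists]\label{prop:burnside}
If $k>\Delta$, then every $k$-assignment $L$ satisfies
\[
 |\Gamma|\,P^u(G,L)\ge\sum_{g\text{ admissible}}P(G/g,L_g).
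\]
\end{proposition}
\begin{proof}
Let $W=\prod_T\Sym(T)$, where $T$ runs over the twin classes.
This is the kernel of the action of $\Gamma$ on the classes.
The \emph{profile} of a coloring is the family $M=(M_T)$ of its color multisets on the classes.
A coloring is proper exactly when its profile is \emph{proper}, meaning that adjacent classes share no color.
Two colorings are equivalent exactly when their profiles lie in one orbit of $\Gamma/W$.

Let $\Omega$ be the set of profiles of proper $L$-colorings, and let $\Omega^h$ consist of those fixed by $h\in\Gamma/W$.
Counting each profile with the reciprocal of its orbit size gives
\[
 P^u(G,L)\ge\frac{|W|}{|\Gamma|}\sum_{h\in\Gamma/W}|\Omega^h|.
\]
It is therefore enough to prove, for each coset $h$, that
\begin{equation}\label{eq:coset}
 |\Omega^h|\ge\frac1{|W|}\sum_{g\in h\text{ admissible}}P(G/g,L_g).
\end{equation}

Let $\cF$ be the set of classes fixed by $h$, let $U$ be the union of the other classes, and put $W_U=\prod_{T\subseteq U}\Sym(T)$.
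An element $g\in h$ amounts to independent choices of $g|_U$ in a coset $h_U$ of $W_U$ and of $g|_T\in\Sym(T)$ for $T\in\cF$.
A cycle of $g$ lies in one twin class exactly when it avoids $U$.
We have
\begin{equation}\label{eq:profile}
 |\Omega^h|=\sum_{M\text{ proper}}f_U(M_U)\prod_{T\in\cF}f_T(M_T),
\end{equation}
where $M_U$ is the restriction of $M$ to the classes in $U$.
Here $f_T$ is the indicator of the multisets that can be chosen from the lists on $T$, and $f_U$ is the indicator of the $h$-invariant profiles that can be chosen from the lists on $U$.
We replace these factors one at a time without increasing the sum.

Let $|W_U|f'_U(M_U)$ count the pairs $(\tau,\phi)$ in which $\tau\in h_U$ and $\phi$ is an $L$-coloring of $U$ with profile $M_U$ and $\tau\cdot\phi=\phi$.
If such a pair exists, then $f_U(M_U)=1$.
The possible $\phi$ lie in one $W_U$-orbit, and for each $\phi$ the possible $\tau$ form a coset of its stabilizer in $W_U$.
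There are thus at most $|W_U|$ pairs, so $f'_U\le f_U$.

For $T\in\cF$, let $|T|!\,f'_T(M_T)$ count the pairs $(\sigma,\phi)$ in which $\sigma\in\Sym(T)$ and $\phi$ is a coloring of $T$ with multiset $M_T$ that gives each cycle $C$ of $\sigma$ a single color from $L(\min C)$.
Fix the multisets on all other classes, and let $Z$ be the set of colors they place on the neighbors of $T$.
Since $|Z|\le\Delta<k$, Lemma~\ref{lem:multiset} applies to the sets $L(u)\setminus Z$, $u\in T$.
It states that
\[
 \sum_{M_T\text{ avoiding }Z}f_T(M_T)\ge\sum_{M_T\text{ avoiding }Z}f'_T(M_T).
\]
All other factors are nonnegative, so $f_T$ may be replaced by $f'_T$.

After all replacements, $|W|$ times the sum in~\eqref{eq:profile} counts the pairs $(g,\phi)$ in which $g\in h$ and $\phi$ is a proper coloring of $G$ giving each cycle $C$ of $g$ a single color from $L_g(C)$.
Such a $g$ is admissible, and~\eqref{eq:coset} follows.
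\end{proof}

\section{Graphs of bounded degree}\label{sec:connected}
In this section $\Delta\ge1$ and $k\ge200\Delta$, and we put
\[
 \kappa=k-\Delta,\qquad \beta=\frac{9}{10k^2}.
\]
For a $k$-assignment $L$ and a nonempty vertex set $S$, let $\eta(S)=k-|\bigcap_{v\in S}L(v)|$.
If a tree $Y$ in the graph contains $S$, then
\begin{equation}\label{eq:eta}
 \eta(S)\le\sum_{e\in E(Y)}d_L(e).
\end{equation}
Indeed, root $Y$ at a vertex of $S$.
A color of the root that is missing from some list disappears along an edge directed away from the root.

\subsection{The gain from edges}
We need a quantitative form of the labeled inequality.
It is close to the theorem of Zhang and Dong~\cite{ZD}, and its proof is a standard polymer argument of the kind used by Sokal~\cite{Sokal}.

\begin{lemma}[Labeled colorings]\label{lem:labeled}
If $F$ has maximum degree at most $\Delta$ and $L$ is a $k$-assignment on $F$, then
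\[
 P(F,L)\ge P(F,k)\,e^{\beta d(L)}.
\]
\end{lemma}
\begin{proof}
Write $V=V(F)$.
For $S\subseteq V$ with $|S|\ge2$, let $a(S)=\sum(-1)^{|E'|}$, summed over the edge sets $E'$ of connected spanning subgraphs of $F[S]$.
By Whitney's broken circuit theorem~\cite{Whitney}, $|a(S)|$ is at most the number of spanning trees of $F[S]$.
For $0\le\theta\le1$ and $U\subseteq V$, put
\[
 w_\theta(S)=a(S)\,\frac{k-\theta\eta(S)}{k^{|S|}},\qquad
 \Xi_\theta(U)=\sum_{\mathcal S}\prod_{S\in\mathcal S}w_\theta(S),
\]
where $\mathcal S$ runs over the families of disjoint subsets of $U$ of size at least two.
Inclusion--exclusion over the monochromatic edges gives $P(F,k)=k^{|V|}\Xi_0(V)$ and $P(F,L)=k^{|V|}\Xi_1(V)$.

There are at most $4^{j-2}$ rooted plane trees with $j\ge2$ vertices.
Hence at most $4^{j-2}\Delta^{j-1}$ subtrees of $F$ with $j$ vertices contain a given vertex.
At most $(4\Delta)^{j-2}$ contain a given edge, since we may draw that edge first at the root.

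Put $\rho=1.01$ and $x=\rho\Delta/k\le0.00505$.
We claim that $\Xi_\theta(U)>0$ and
\begin{equation}\label{eq:ratio}
 \rho^{-1}\le\frac{\Xi_\theta(U)}{\Xi_\theta(U\setminus\{v\})}\le\rho\qquad(v\in U).
\end{equation}
Use induction on $|U|$, starting from $\Xi_\theta(\emptyset)=1$.
We have
\[
 \Xi_\theta(U)=\Xi_\theta(U\setminus\{v\})+\sum_{v\in S\subseteq U}w_\theta(S)\,\Xi_\theta(U\setminus S).
\]
Here $|w_\theta(S)|\le|a(S)|k^{1-|S|}$, and induction gives $\Xi_\theta(U\setminus S)\le\rho^{|S|-1}\Xi_\theta(U\setminus\{v\})$.
So the ratio in~\eqref{eq:ratio} differs from $1$ by at most $\sum_{j\ge2}4^{j-2}x^{j-1}<0.006$, proving the claim.

Differentiation gives
\[
 \frac{d}{d\theta}\log\Xi_\theta(V)=-\sum_S\frac{a(S)\eta(S)}{k^{|S|}}\cdot\frac{\Xi_\theta(V\setminus S)}{\Xi_\theta(V)},
\]
and the last ratio lies between $\rho^{-|S|}$ and $\rho^{|S|}$.
An edge $e$ has $a(e)=-1$ and $\eta(e)=d_L(e)$, and nonadjacent pairs contribute nothing.
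For $|S|\ge3$, bound $|a(S)|\eta(S)$ by summing~\eqref{eq:eta} over the spanning trees of $F[S]$.
The derivative is therefore at least
\[
 \frac{d(L)}{k^2}\Bigl(\rho^{-2}-\rho^2\sum_{j\ge3}(4x)^{j-2}\Bigr)
 \ge\frac{d(L)}{k^2}(0.98-0.03)\ge\beta d(L).
\]
Integrate over $0\le\theta\le1$.
\end{proof}

\subsection{Pieces of an automorphism}
Let $G$ be connected with maximum degree $\Delta$, and let $g$ be an admissible automorphism.
Two nontrivial cycles of $g$ are \emph{linked} if the bipartite graph between them is neither empty nor complete.
In that case every vertex of either cycle has both a neighbor and a nonneighbor in the other, because $g$ is transitive on each.
For each connected component of the linking relation, the permutation that agrees with $g$ on its cycles and fixes all other vertices is a \emph{piece} of $g$.
Let $\Pi(g)$ be the set of pieces of $g$.

A vertex fixed by a piece $\gamma$ is adjacent to all or none of each cycle of $\gamma$.
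Hence $\gamma$ is itself an admissible automorphism.
So is $g\gamma^{-1}$, and $\Pi(g\gamma^{-1})=\Pi(g)\setminus\{\gamma\}$.

A piece is \emph{simple} if it has one nontrivial cycle, and \emph{compound} otherwise.
The cycle of a simple piece is independent and its vertices have the same neighbors, so it lies in a twin class.
Conversely, a cycle of twins is linked to no other cycle.
Let $S(\gamma)$ be the set of vertices moved by $\gamma$, and define the \emph{rank} $r(\gamma)=\sum_C(|C|-1)$, summed over its cycles.
A piece of rank $r$ has at most $r$ nontrivial cycles and moves at most $2r$ vertices.
Compound pieces have rank at least two.

\begin{lemma}[Removing a piece]\label{lem:remove}
If $\gamma\in\Pi(g)$, then $P(G/g,k)\le\kappa^{-r(\gamma)}P(G/(g\gamma^{-1}),k)$.
\end{lemma}
\begin{proof}
Take a proper $k$-coloring of $G$ fixed by $g$.
In each nontrivial cycle of $\gamma$, recolor all vertices but the least one, one at a time, keeping the coloring proper.
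Each of these $r(\gamma)$ steps has at least $\kappa$ choices.
The outcome is fixed by $g\gamma^{-1}$, and it determines both the choices and the original coloring.
\end{proof}

\begin{lemma}[Counting pieces]\label{lem:count}
Fix a vertex $x$.
Among all pieces of admissible automorphisms that have rank $r$ and move $x$, at most $\Delta^r$ are simple and at most $32\cdot6^{r-2}\Delta^{r-1}$ are compound.
\end{lemma}
\begin{proof}
The first bound holds because twin classes have at most $\Delta$ vertices.
For the second, let $r\ge2$ and list the vertices as $x=x_0,x_1,\ldots,x_{n-1}$, so that every $x_i$ with $i\ge1$ has a designated earlier neighbor, its \emph{parent}.
We count the ways to reveal a compound piece $\gamma$.

\smallskip\noindent\emph{Case 1: $n>2r$.}
The first vertex $z$ fixed by $\gamma$ is among $x_1,\ldots,x_{2r}$, giving $2r$ choices.
Its parent $y$ is moved.
We reveal the nontrivial cycles in an order $C_1,C_2,\ldots$, where $y\in C_1$.
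The numbers $|C_i|-1$ form a composition of $r$, which has at most $2^{r-1}$ choices.
Since $C_1\subseteq N(z)$, each of its vertices after $y$ has at most $\Delta$ choices.

Suppose that $\gamma$ is known on $C_1,\ldots,C_{i-1}$.
Let $R$ be the set of other vertices that are adjacent to some but not all vertices of one of these cycles.
This set is determined by what has been revealed.
It is the union of the remaining cycles of $\gamma$ that are linked to a revealed one, so it is nonempty until all nontrivial cycles are known.
Let $v=\min R$, let $u$ be its least revealed neighbor, and let $C_i$ be the cycle through $v$.
Each $\gamma^jv$ is adjacent to the known vertex $\gamma^ju$, so it has at most $\Delta$ choices.

This makes $r$ vertex choices in all.
For $i=2$, however, $\gamma v$ lies in $R\subseteq S(\gamma)$, so this choice has at most $2r$ options.
The total is at most $4r^22^{r-1}\Delta^{r-1}$.

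\smallskip\noindent\emph{Case 2: $n\le2r$.}
Reveal $\gamma x_0,\gamma x_1,\ldots$ in order.
A step is \emph{closing} if it completes a cycle, possibly a trivial one.
The image at a closing step is determined by the earlier steps.
Exactly $r$ steps are not closing, and the first step is one of them.
The other $r-1$ can be located in $\binom{n-1}{r-1}\le4^{r-1}$ ways.
There are at most $2r$ choices for $\gamma x_0$, and every later $\gamma x_i$ is adjacent to the image of the parent of $x_i$.
The total is at most $2r\,4^{r-1}\Delta^{r-1}$.

\smallskip
Both coefficients are at most $32$ for $r=2$, and each grows by a factor of at most $6$ when $r$ increases by one.
\end{proof}

For a $k$-assignment $L$, let $d(\gamma)$ be the sum of $d_L(e)$ over the edges meeting $S(\gamma)$.

\begin{lemma}[Common colors on a cycle]\label{lem:common}
Every nontrivial cycle $C$ of a piece $\gamma$ satisfies $\eta(C)\le d(\gamma)$.
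\end{lemma}
\begin{proof}
If $S(\gamma)=V(G)$, apply~\eqref{eq:eta} to a spanning tree of $G$.
Otherwise some fixed vertex $z$ is adjacent to all of a nontrivial cycle $C_0$ of $\gamma$.
Following links, every vertex of $S(\gamma)$ reaches $C_0$ by a path inside $S(\gamma)$.
So $G[S(\gamma)\cup\{z\}]$ is connected, and all its edges meet $S(\gamma)$.
Apply~\eqref{eq:eta} to a spanning tree of this subgraph.
\end{proof}

\subsection{Comparing the two counts}
\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Let $\Gamma=\Aut(G)$ and fix $L$.
With $a_+=\max\{a,0\}$, give each piece the weight
\[
 \omega(\gamma)=\begin{cases}
 e^{-\beta d(\gamma)},&\text{if $\gamma$ is simple},\\
 e^{-\beta d(\gamma)}\bigl(1-d(\gamma)/\kappa\bigr)_+^{\,r(\gamma)},&\text{if $\gamma$ is compound}.
 \end{cases}
\]
We first show that every admissible $g$ satisfies
\begin{equation}\label{eq:term}
 P(G/g,L_g)\ge e^{\beta d(L)}\,P(G/g,k)\prod_{\gamma\in\Pi(g)}\omega(\gamma).
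\end{equation}
Consider the $k$-assignment $L_g^+(C)=L(\min C)$ on $G/g$.
An edge of $G$ between two fixed points of $g$ is an edge of $G/g$ with the same two lists.
Hence $d(L_g^+)\ge d(L)-\sum_{\gamma\in\Pi(g)}d(\gamma)$, and Lemma~\ref{lem:labeled} gives
\[
 P(G/g,L_g^+)\ge e^{\beta d(L)}\,P(G/g,k)\prod_{\gamma\in\Pi(g)}e^{-\beta d(\gamma)}.
\]
To pass from $L_g^+$ to $L_g$, we delete $\eta(C)$ colors from the list of each nontrivial cycle $C$ of a compound piece, one cycle at a time.
Whatever the other colors are, $C$ has at least $\kappa$ available colors before its list is reduced.
So this deletion retains at least a fraction $(1-\eta(C)/\kappa)_+$ of the proper colorings.
Lemma~\ref{lem:common} now gives~\eqref{eq:term}, since $\gamma$ has at most $r(\gamma)$ nontrivial cycles.

For $0\le\theta\le1$, put
\[
 Z(\theta)=\sum_{g\text{ admissible}}P(G/g,k)\prod_{\gamma\in\Pi(g)}\bigl(1-\theta(1-\omega(\gamma))\bigr).
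\]
All terms are nonnegative, and the identity contributes $P(G,k)>0$.
By~\eqref{eq:burnside}, Proposition~\ref{prop:burnside} and~\eqref{eq:term},
\begin{equation}\label{eq:ends}
 |\Gamma|\,P^u(G,k)=Z(0),\qquad |\Gamma|\,P^u(G,L)\ge e^{\beta d(L)}Z(1).
\end{equation}
Differentiate $Z$ and group the terms according to the piece $\gamma$ whose factor is differentiated.
For fixed $\gamma$, the map $g\mapsto g\gamma^{-1}$ is injective and leaves the other pieces unchanged.
Lemma~\ref{lem:remove} therefore gives
\[
 -Z'(\theta)\le\Lambda Z(\theta),\qquad\text{where}\quad
 \Lambda=\sum_\gamma\kappa^{-r(\gamma)}\bigl(1-\omega(\gamma)\bigr)
\]
and the sum is over all distinct pieces.
Thus $Z(1)\ge e^{-\Lambda}Z(0)$.

It remains to bound $\Lambda$.
For a simple piece, $1-\omega(\gamma)\le\beta d(\gamma)$.
For a compound piece of rank $r$, we use $r\ge2$ and $k\ge200$ to get
\[
 1-\omega(\gamma)\le\Bigl(\beta+\frac r\kappa\Bigr)d(\gamma)\le1.003\,\frac r\kappa\,d(\gamma).
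\]
An edge contributes to $d(\gamma)$ only when $\gamma$ moves one of its two ends.
With $y=\Delta/\kappa\le1/199$, Lemma~\ref{lem:count} yields
\[
 \Lambda\le2d(L)\Bigl(\frac{\beta y}{1-y}+\frac{1.003\cdot32\,y}{\kappa^2}\sum_{r\ge2}r(6y)^{r-2}\Bigr).
\]
The series equals $(2-6y)/(1-6y)^2\le2.1$, and $k^2/\kappa^2\le1.011$.
Hence
\[
 \Lambda\le(0.01+0.69)\frac{d(L)}{k^2},\qquad
 \beta d(L)-\Lambda\ge\frac{d(L)}{5k^2}.
\]
The inequality of the theorem follows from~\eqref{eq:ends}.
Finally, $P^u(G,k)>0$, and on a connected graph $d(L)=0$ only when all lists are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the components of $G$ as blocks.
Saturation makes the action local, with $A_B=\Aut(G[B])$.
Let $\cT_B$ and $\cL_B$ be the proper $k$-colorings and the proper $L$-colorings of $G[B]$.
The hypothesis of Lemma~\ref{lem:block} holds by Theorem~\ref{thm:connected}, and is immediate for an isolated vertex.
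Part~(i) of that lemma gives $P_\Gamma(G,L)\ge P_\Gamma(G,k)$.
\end{proof}

\begin{remark}
Section~\ref{sec:twins} cannot be omitted from this argument.
With intersected lists, a transposition of twins $u,v$ would add about $|L(u)\setminus L(v)|/k^2$ to $\Lambda$, which has the same order as the gain from an edge.
The exponent $r-1$ in Lemma~\ref{lem:count} is what makes the total cost of compound pieces smaller by a factor of order $\Delta/k$.
\end{remark}

\section{Chordal graphs}\label{sec:chordal}
A vertex is \emph{simplicial} if its neighbors form a clique.
Every nonempty chordal graph has such a vertex~\cite{Dirac}.
Starting from $G_m=G$, let $V_i$ be the set of all simplicial vertices of $G_i$ and put $G_{i-1}=G_i-V_i$, with $m$ chosen so that $G_0$ is empty.
The layers $V_i$ are invariant under $\Aut(G)$.
Adjacent simplicial vertices have equal closed neighborhoods.
Thus each component $Q$ of $G[V_i]$ is a clique, and its vertices have the same set $R_Q$ of neighbors in $G_{i-1}$, which is also a clique.

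\begin{lemma}[Local action on a layer]\label{lem:layer}
Let $\Gamma\le\Aut(G)$ be saturated and let $t$ be a proper coloring of $G_{i-1}$.
The action of $\Gamma_t$ on $V_i$ is local with respect to the components of $G[V_i]$.
\end{lemma}
\begin{proof}
An induced path with both ends in $G_i$ lies in $G_i$.
Otherwise a vertex of the path in its highest layer $V_j$ would have two nonadjacent neighbors in $G_j$.

Let $U$ be the vertex set of the component of $G-V(G_{i-1})$ containing $Q$.
Suppose that a vertex $w$ of $G_i$ lies in $U$ or has a neighbor in $U$.
A shortest path from $Q$ to $w$ in $G[U\cup\{w\}]$ is induced, so it lies in $G_i$.
Its vertices in $U$ belong to $V_i$, and hence to $Q$.
It follows that $U\cap V_i=Q$, and that all neighbors of $U$ outside $U$ lie in $R_Q$.

Now let $g\in\Gamma_t$ preserve $Q$.
Then $g$ preserves $U$ and $R_Q$, and it fixes $R_Q$ pointwise because $t$ is injective on this clique.
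The map that agrees with $g$ on $U$ and fixes all other vertices is therefore an automorphism.
It belongs to $\Gamma$ by saturation, it fixes $t$, and it fixes $V_i\setminus Q$ pointwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chordal}]
We construct a transfer for the action of $\Gamma$ on $G_i$ by induction on $i$, the case $i=0$ being trivial.
Let $t$ be a selected template on $G_{i-1}$, and let $c=c_t$.
For each component $Q$ of $G[V_i]$, let $\cT_Q$ consist of the injective colorings of $Q$ from $[k]\setminus t(R_Q)$.
Let $\cL_Q$ consist of the injective colorings from the lists $L(v)\setminus c(R_Q)$.
The products $\prod_Q\cT_Q$ and $\prod_Q\cL_Q$ are exactly the proper extensions of $t$ and $c$ to $G_i$.
The families $\cT_Q$ are permuted by $\Gamma_t$.

Both $t$ and $c$ use $|R_Q|$ colors on $R_Q$, so coloring greedily gives $|\cL_Q|\ge|\cT_Q|$.
The group $A_Q$ induced by $\Gamma_t$ acts freely on injective colorings.
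Hence $\cT_Q$ has $|\cT_Q|/|A_Q|$ orbits, and $\cL_Q$ meets at least this many.
By Lemmas~\ref{lem:layer} and~\ref{lem:block}(ii), there is a transfer $t^+\mapsto c^+$ between the extensions, for the group $\Gamma_t$.

As $t$ and $t^+$ vary, the templates $t\cup t^+$ represent each $\Gamma$-orbit of proper $k$-colorings of $G_i$ once.
Assign $c\cup c^+$ to $t\cup t^+$.
Suppose that $g\in\Gamma$ carries one assigned coloring to another.
By induction, both extend the same $c$, and $g\in\Gamma_c\le\Gamma_t$.
The transfer for $\Gamma_t$ then shows that both have the same $c^+$ and that $g$ fixes $t^+$.
This completes the induction.
\end{proof}

The \emph{distinguishing chromatic number} is the least $k$ for which some proper $k$-coloring has trivial stabilizer in $\Aut(G)$.
Its list version requires such a coloring from every $k$-assignment.
Ferrara, Gethner, Hartke, Stolee and Wenger~\cite{FGHSW} proved that the two agree on trees.

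\begin{corollary}
The distinguishing chromatic number of a chordal graph equals its list version.
\end{corollary}
\begin{proof}
In the transfer of Theorem~\ref{thm:chordal}, a template with trivial stabilizer receives a coloring with trivial stabilizer.
Constant lists give the opposite inequality.
\end{proof}

\section{Further questions}
Saturation is used in two ways: to remove a piece from an automorphism, and to act on one block without affecting the others.
We do not know whether $P_\Gamma(G,L)\ge P_\Gamma(G,k)$ holds for every subgroup $\Gamma\le\Aut(G)$ once $k\ge C\Delta$, with $C$ absolute.

Theorem~\ref{thm:main} compares numbers of orbits, whereas Theorems~\ref{thm:transfer} and~\ref{thm:chordal} also control stabilizers.
It is open whether a transfer from proper $k$-colorings to proper $L$-colorings exists for all graphs in this range of $k$.
Finally, we have not optimized the constant $200$, and we do not know whether a threshold sublinear in $\Delta$ is possible.

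\section{AI Declaration}
This manuscript, including its proofs, was produced by an AI system.

\end{document}
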